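\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calR}{\mathcal R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\title{Short proofs of rigidity and nonrigidity\\ for interval translation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hubert and Skripchenko proved that typical infinite-type Bruin maps are
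rigid, gave an algebraic criterion for a primitive substitution to be
nonrigid, and deduced that a certain map on eight intervals is not rigid.
We give short proofs of all three theorems. Typical rigidity is proved
directly on the interval, by estimating the mean of $|T^qx-x|$. The
criterion is proved by writing a word in rows of length $q$ and counting
the nonconstant columns; this needs no result from the theory of
substitutions. The same count shows that the eight-interval map is mildly
mixing.
\end{abstract}

\section{Introduction and main results}

An interval translation map (ITM) cuts an interval into finitely many
pieces and translates each of them, possibly with overlaps. The study of
these maps began with Boshernitzan and Kornfeld \cite{BK}. For the
families of Bruin--Troubetzkoy \cite{BT} and Bruin \cite{Bruin}, unique
ergodicity and weak mixing are treated in \cite{AAFHS,AHS,BR}. Rigidity
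was taken up by Hubert and Skripchenko \cite{HS}. The three theorems below
are theirs, with the same numbering. Our contribution is the proofs,
together with the mild mixing in Theorem~\ref{thm:eight}.

Recall that $(Y,\mu,T)$ is \emph{rigid} if, along one sequence
$q_j\to\infty$, we have $f\circ T^{q_j}\to f$ in $L^2(\mu)$ for all
$f\in L^2(\mu)$. It is \emph{mildly mixing} if
$\liminf_{q\to\infty}\mu(A\triangle T^{-q}A)>0$ whenever $0<\mu(A)<1$.

Let $d\ge2$, $N=d+1$ and $U_d=\{1>\alpha_1>\dots>\alpha_d>0\}$, with the
convention $\alpha_0=1$. Bruin's map of $[0,1)$ with parameter
$\alpha\in U_d$ is
\[
 T_\alpha(x)=
 \begin{cases}
 x+\alpha_i,&x\in I_i=[1-\alpha_{i-1},1-\alpha_i),\quad 1\le i\le d,\\
 x+\alpha_d-1,&x\in I_N=[1-\alpha_d,1).
 \end{cases}
\]
Put $\calP(x)=i$ on $I_i$, and call $(\calP(T_\alpha^tx))_{t\ge0}$ the
\emph{itinerary} of $x$. The map has \emph{infinite type} when the nested
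sets $T_\alpha^n[0,1)$ never stabilize. Their intersection is the
\emph{attractor}. Bruin's Gauss map and its digit are
\[
 G(\alpha)=\Bigl(\frac{\alpha_2}{\alpha_1},\dots,
 \frac{\alpha_d}{\alpha_1},\,k+\frac{\alpha_d-1}{\alpha_1}\Bigr),
 \qquad k=k(\alpha)=\Bigl\lfloor\frac1{\alpha_1}\Bigr\rfloor .
\]
A parameter in $\calE_d=\bigcap_{n\ge0}G^{-n}U_d$ has digits
$k_n=k(G^{n-1}\alpha)$, $n\ge1$. The set $\calE_d$ carries a natural
probability $\mathbb P_d$, due to Artigiani--Hubert--Skripchenko
\cite{AHS} for $d=2$ and to Skripchenko--Chernyi in general (see
\cite{AAFHS}). The properties we quote for it are stated in
Section~\ref{sec:parameter}.

\begin{theorem}\label{thm:typical}
Let $d\ge2$. For all $\alpha$ in a Borel subset of $\calE_d$ of full
$\mathbb P_d$-measure, $T_\alpha$ has exactly one invariant probability
and is rigid for it.
\end{theorem}

As in \cite{HS}, which follows the repeated-word method of
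Ferenczi--Hubert \cite{FH}, rigidity comes from a large digit between two
strings of $2$'s. We use only that these strings have a positive matrix,
and we compare points instead of their names. Both devices are classical
for interval exchanges; see Veech \cite{Veech} and
\cite[Section~4]{Robertson}. They replace the passage to a subshift, its
Kakutani--Rokhlin partitions, the height cone, the explicit tower names
and the generating partition used in \cite{HS}. All $d$ are treated at
once.

We turn to the main nonrigidity theorem of \cite{HS}. Let $\sigma$ be a
substitution on a finite alphabet $\calA$. A word is \emph{admissible} if
it occurs in some $\sigma^l(a)$. The admissible words define a two-sided
subshift $(X_\sigma,S)$, and $\sigma$ is \emph{aperiodic} if $X_\sigma$
has no periodic point. Write $\ab(w)$ for the column of letter counts of
$w$, and $M$ for the matrix with $\ab(\sigma(w))=M\ab(w)$. With
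$\one=(1,\dots,1)$ we have $|\sigma^l(w)|=\one M^l\ab(w)$. A word $r$ is
a \emph{return word} if its first letter $a$ occurs in it only once and
$ra$ is admissible. Let $\calR_\sigma$ be the real span of the vectors
$\ab(r)$ over all return words.

\begin{theorem}\label{thm:criterion}
Let $\sigma$ be primitive and aperiodic, and let $\nu$ be its invariant
probability. Assume that some $u\in\Q^{\calA}\cap\calR_\sigma$ satisfies
$\one u\ne0$ and $M^pu=u$ for some $p\ge1$. Then
\[
 \inf_{q\ge1}\ \nu\{x:x_0\ne x_q\}>0,
\]
and so $(X_\sigma,\nu,S)$ is not rigid.
\end{theorem}

We keep the idea of \cite{HS} that, at the scale of any $q$, a signed sum
of return lengths equals a fixed integer $c\ne0$. Bounded displacements
play a similar role in the work of Chacon \cite{Chacon} and Robertson
\cite{Robertson}. In \cite{HS} the idea is carried out through linear
recurrence, Hamming estimates between rotated prefixes of the words
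$\sigma^m(a)$, their composition along return words, and a separate lower
bound for a rotation by $c$. A lemma of Mercat is then needed to reduce
to returns to a single letter. Here one count, Lemma~\ref{lem:columns},
takes the place of these steps. It does not matter in that lemma which
words are repeated, so different letters need no special treatment.

\begin{theorem}\label{thm:eight}
Let $\varrho$ be the root in $(0,1/3)$ of
$Q(t)=t^7-2t^6-2t^3+2t^2-4t+1$. Put $b=2\varrho/(1-\varrho)$ and
\[
 a_1=b+\varrho^2,\quad a_2=b+\varrho^2a_1,\quad a_3=\frac{1-b}{\varrho},
 \quad (a_4,a_5,a_6,a_7)=\varrho\,(1,a_1,a_2,a_3).
\]
Then $a\in\calE_7$, with digits $(1,1,1,3)^\infty$ and return
substitution
\[
 \zeta:\ (1,2,3,4,5,6,7,8)\mapsto(5,\,6,\,7,\,81,\,82,\,83,\,8444,\,844).
\]
The map $T_a$ has infinite type, is minimal on its attractor, and has a
unique invariant probability $\mu$. Moreover,
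\begin{equation}\label{eq:gap8}
 \inf_{q\ge1}\ \mu\{x:\calP(x)\ne\calP(T_a^qx)\}>0.
\end{equation}
Thus $T_a$ is not rigid. In fact it is mildly mixing.
\end{theorem}

Besides textbook measure and ergodic theory, we quote only the properties
of $\mathbb P_d$ and the fact that the subshift of a primitive
substitution has a unique invariant probability \cite{Queffelec}. The
proof of Theorem~\ref{thm:criterion} uses neither, and it is independent
of Section~\ref{sec:rigidity}.

\section{Repeated excursions and typical rigidity}\label{sec:rigidity}

\subsection{Structure of the proof}

The induction cuts every orbit into excursions from a short interval.
Excursions of the same type are small translates of each other. At a
large digit surrounded by $2$'s, every orbit spends nearly all its time
repeating excursions of a single type. This gives both rigidity and
uniqueness of the invariant probability.

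We pass from orbits to measures by Fatou's lemma: if $g$ is a bounded
Borel function and $\mu$ is a $T$-invariant probability, then
\begin{equation}\label{eq:fatou}
 \int g\,d\mu\le\sup_x\ \limsup_{n\to\infty}\frac1n\sum_{t<n}g(T^tx).
\end{equation}

\subsection{The induction and invariant probabilities}

Fix $\alpha\in\calE_d$ and write $T=T_\alpha$. Define
\[
 \chi_k(i)=i+1\quad(i<d),\qquad \chi_k(d)=N1^k,\qquad
 \chi_k(N)=N1^{k-1},
\]
and put
\[
 \theta_s=\chi_{k_1}\circ\dots\circ\chi_{k_s},\quad
 h_s(i)=|\theta_s(i)|,\quad
 \lambda_s=\prod_{n=0}^{s-1}(G^n\alpha)_1,\quad J_s=[1-\lambda_s,1).
\]
Note that $\lambda_s\le1/(k_1\cdots k_s)$. The next two lemmas are known.
The first is Bruin's induction \cite{Bruin}, and the conclusion of the
second holds for every ITM \cite{Kryzhevich}. We include proofs for
completeness.

\begin{lemma}\label{lem:induction}
For each $s$, all orbits enter $J_s$ within a bounded time. The first
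return map to $J_s$ is $T_{G^s\alpha}$ rescaled to $J_s$. Points of its
$i$th branch $J_s(i)$ have itinerary $\theta_s(i)$ until they return.
\end{lemma}

\begin{proof}
It suffices to treat $s=1$ and iterate. Put $k=k_1$ and
$\alpha'=G\alpha$. The complement of $J_1$ is $I_1$, where points advance
by $\alpha_1$, so every orbit enters $J_1$ within $k$ steps. For
$2\le i\le d$, the interval $I_i$ returns at once, translated by
$\alpha_i=\alpha_1\alpha'_{i-1}$. A point $x\in I_N$ goes to
$y\in[0,\alpha_d)$. It then spends $k$ steps in $I_1$ if
$y<1-k\alpha_1$, that is, if $x<1-\alpha_1\alpha'_d$, and $k-1$ steps
otherwise. The total translations are $\alpha_1\alpha'_d$ and
$\alpha_1(\alpha'_d-1)$ respectively.
\end{proof}

An \emph{$s$-excursion of type $i$} is an orbit segment
$(T^tx)_{0\le t<h_s(i)}$ with $x\in J_s(i)$. After a bounded time, every
orbit is a concatenation of $s$-excursions. Points with the same
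itinerary undergo the same translations, so
\begin{equation}\label{eq:translate}
 \text{two $s$-excursions of the same type differ by a translation of
 size less than $\lambda_s$.}
\end{equation}

\begin{lemma}\label{lem:existence}
If $\lambda_s\to0$, then $T$ has a nonatomic invariant probability.
\end{lemma}

\begin{proof}
Each orbit meets all the nested sets $J_s$, whose intersection is empty.
Hence no orbit is periodic. For fixed $n$, the displacements $T^jx-x$
with $1\le j\le n$ therefore take finitely many values, all nonzero. So
an orbit visits any sufficiently short interval with upper density at
most $1/n$. It follows that a weak limit on $[0,1]$ of the empirical
measures of an orbit has no atoms. It gives no mass to the point $1$ or
to the discontinuities of $T$, and is therefore invariant.
\end{proof}

\subsection{One large digit}

\begin{proposition}\label{prop:block}
Suppose that the digits of $\alpha\in\calE_d$ contain the block
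\begin{equation}\label{eq:block}
 (\underbrace{2,\dots,2}_{2d},K,\underbrace{2,\dots,2}_{2d})
\end{equation}
for infinitely many values of $K$. Then $T_\alpha$ has exactly one
invariant probability and is rigid for it.
\end{proposition}

\begin{proof}
Put $P=\chi_2^{2d}$ and $L=\max_i|P(i)|$. Every $\chi_2^d(i)$ starts with
$N$, and $\chi_2^d(N)=N12\cdots d$. So every $P(i)$ contains all letters.
The hypothesis thus gives $\min_ih_s(i)\to\infty$, as well as
$\lambda_s\to0$. By Lemma~\ref{lem:existence} invariant probabilities
exist. Let $\mu$ be any of them.

Take a block \eqref{eq:block} with central digit $k_{s+1}=K$, and put
$q=h_s(1)$. Since $\theta_s=\theta_{s-2d}P$ and $P(1)$ contains all
letters,
\[
 h_s(i)\le L\max_jh_{s-2d}(j)\le Lq\qquad(1\le i\le N).
\]
An $(s+1+2d)$-excursion of type $i$ consists of $s$-excursions whose
types spell $\chi_K(P(i))$. This word contains $\chi_K(d)=N1^K$, so the
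long excursion lasts at least $Kq$ steps. The word has at most $L$
letters other than $1$, because each $\chi_K(j)$ has exactly one.

On a given orbit, call a time \emph{good} if it lies in an $s$-excursion
of type $1$ which is followed by another of type $1$. Each $s$-excursion
of a different type spoils at most $(L+1)q$ times: its own, and those of
a type-$1$ excursion just before it. Hence the times that are not good
have upper density at most
\[
 \delta=\frac{L(L+1)q}{Kq}=\frac{L(L+1)}K.
\]
At a good time $t$ we have $|T^{t+q}x-T^tx|<\lambda_s$ by
\eqref{eq:translate}. So \eqref{eq:fatou} gives
\[
 \int|T^qx-x|\,d\mu(x)\le\lambda_s+\delta.
\]
As $K\to\infty$ we have $s\to\infty$, so $q\to\infty$ and
$\lambda_s+\delta\to0$. Thus $f\circ T^q\to f$ in $L^2(\mu)$ for
Lipschitz $f$. These functions are dense and composition with $T^q$ is an
isometry, so $T$ is rigid.

For uniqueness, let $f$ be a real $1$-Lipschitz function, and let $m_s$
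be its mean over one fixed $s$-excursion of type $1$. By
\eqref{eq:translate}, its mean over any other such excursion is within
$\lambda_s$ of $m_s$. The remaining times have upper density at most
$\delta$, and $|f-m_s|\le1$ everywhere. Applying \eqref{eq:fatou} to
$\pm(f-m_s)$ gives $|\int f\,d\mu-m_s|\le\lambda_s+\delta$. Letting
$K\to\infty$ shows that $\int f\,d\mu$ does not depend on $\mu$.
\end{proof}

\subsection{Occurrence of the blocks}\label{sec:parameter}

The measure $\mathbb P_d$ is defined through a slower induction on
labelled intervals. Up to labels it has two moves, $\mathsf A$ and
$\mathsf C$, and a Gauss step with digit $k$ is the string
$\mathsf A^{k-1}\mathsf C$. We quote the same facts as \cite{HS}:
\emph{$\mathbb P_d$ is the law of the parameter under a probability that
is invariant and ergodic for this induction and gives positive mass to
every admissible cylinder.} See \cite[Sections~2 and~3.1]{AHS} for $d=2$
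and \cite[Sections~6.2 and~7.1]{AAFHS} for general $d$.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Every $\alpha'\in U_d$ has a $G$-preimage in $U_d$ with any prescribed
digit $k\ge1$, given by $\alpha_1=1/(k+\alpha'_{d-1}-\alpha'_d)$ and
$\alpha_{i+1}=\alpha_1\alpha'_i$. So every finite string of digits is
realized in $\calE_d$. Hence, for any positive integers $l_1,\dots,l_r$,
the string of moves
$\mathsf C\,\mathsf A^{l_1-1}\mathsf C\cdots\mathsf A^{l_r-1}\mathsf C$
is admissible with suitable labels. By the ergodic theorem it occurs for
almost every parameter, and it forces the consecutive digits
$l_1,\dots,l_r$. The Borel set of parameters containing \eqref{eq:block}
for every $K$ thus has full measure. Apply Proposition~\ref{prop:block}.
\end{proof}

\section{Residue classes and nonrigidity}\label{sec:criterion}

Put $D(q)=\nu\{x:x_0\ne x_q\}$. We shall bound $D(c)$, for one fixed
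$c\ge1$, by a constant multiple of $D(q)$. The inequality is proved for
finite words and then integrated.

\subsection{Counting nonconstant columns}

For a word $W=W_0\cdots W_{\ell-1}$ and an integer $q\ge1$, let
\[
 H_q(W)=\#\{0\le i<\ell-q:W_i\ne W_{i+q}\}.
\]
Call $t\in\Z$ a \emph{$q$-repeat} of $W$ if some word of length $q$
occurs in $W$ at positions $v$ and $v+t$, for some $v$. In that case $-t$
is also a $q$-repeat.

\begin{lemma}\label{lem:columns}
Let $W$ have length $Cq$, where $C$ is an integer. If
$c=t_1+\dots+t_n\ge1$ and each $t_j$ is a $q$-repeat of $W$, then
\[
 H_c(W)\le(n+1)\,C\,H_q(W).
\]
\end{lemma}

\begin{proof}
Write $W$ in $C$ rows of length $q$, and index the columns by $\Z/q\Z$.
A nonconstant column has two consecutive entries that differ, so at most
$H_q(W)$ columns are nonconstant.

If $t$ is a $q$-repeat, then for every $z$ the columns $z$ and $z+t$ have
a letter in common. Indeed, $W_i=W_{i+t}$ for $q$ consecutive values of
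$i$, and one of these is congruent to $z$. Consequently, if the $n+1$
columns
\[
 z,\quad z+t_1,\quad z+t_1+t_2,\quad\dots,\quad z+c
\]
are all constant, they carry the same letter, and no position in column
$z$ contributes to $H_c(W)$. This leaves at most $(n+1)H_q(W)$ values of
$z$, each with $C$ positions.
\end{proof}

Arguing by residue classes is familiar from the theorem of Fine and Wilf
\cite{FW} and its versions with mismatches, such as \cite{EGSZ}. Classes
modulo $q$ also appear in the proof of \cite[Lemma~3.3]{HS}.

\subsection{Return words and the discrepancy bound}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A rational vector in the real span of integer vectors lies in their
rational span. After multiplying $u$ by a nonzero integer, we may
therefore write
\begin{equation}\label{eq:signed}
 u=\sum_{j=1}^n\eps_j\ab(r_j),\qquad \eps_j=\pm1,\qquad c=\one u\ge1,
\end{equation}
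where the $r_j$ are return words, not necessarily distinct. Let $e_j$ be
the first letter of $r_j$. By primitivity there is a power $\tau$ of
$\sigma^p$ such that every $\tau(a)$ contains all letters and all the
words $r_je_j$. Put $L=\max_a|\tau(a)|$ and $C=2L^3$. We claim that, for
every $q\ge1$,
\begin{equation}\label{eq:claim}
 \text{in each admissible word of length $Cq$, there are $n$
 $q$-repeats with sum $c$.}
\end{equation}

The numbers $L_m=\max_a|\tau^m(a)|$ start at $L_0=1$ and tend to
infinity, since aperiodicity forces $|\calA|\ge2$. Choose $m\ge2$ with
$L_{m-2}\le q<L_{m-1}$. For every letter $a$,
\[
 |\tau^m(a)|\ge L_{m-1}>q,\qquad
 |\tau^{m+1}(a)|\le L^3L_{m-2}\le L^3q,
\]
where the first inequality holds because $\tau(a)$ contains all letters.
An admissible word $W$ of length $2L^3q$ lies in a concatenation of words
$\tau^{m+1}(a)$, so it contains one of them entirely. Hence it contains
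every $\tau^m(r_je_j)$. This last word begins and ends with
$\tau^m(e_j)$, which is longer than $q$. Thus
$t_j=\eps_j|\tau^m(r_j)|$ is a $q$-repeat of $W$. The matrix of $\tau^m$
fixes $u$, so $\sum_jt_j=\one u=c$. This proves \eqref{eq:claim}.

Apply Lemma~\ref{lem:columns} to $W=x_0\cdots x_{Cq-1}$ and integrate
over $x\in X_\sigma$. For $q\ge c$, invariance of $\nu$ gives
$(Cq-c)D(c)\le(n+1)\,C\,(Cq-q)D(q)$, and therefore
\begin{equation}\label{eq:main}
 D(c)\le(n+1)\,C\,D(q)\qquad(q\ge c).
\end{equation}
Each $D(k)$ with $k\ge1$ is positive, since otherwise almost every point
would have period $k$. Using this for $k\le c$, we obtain
$\inf_{q\ge1}D(q)>0$. Finally, with $[a]=\{x:x_0=a\}$, we have
$2D(q)=\sum_a\nu([a]\triangle S^{-q}[a])$. This would tend to zero along
a rigidity sequence.
\end{proof}

\subsection{Mild mixing}

The constant in Lemma~\ref{lem:columns} does not depend on what the
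letters record. This lets us extend \eqref{eq:main} to all measurable
sets.

\begin{proposition}\label{prop:mild}
In the setting of Theorem~\ref{thm:criterion}, take $n$ and $c$ as in
\eqref{eq:signed} and $C$ as in \eqref{eq:claim}. Then every measurable
$A\subset X_\sigma$ satisfies
\begin{equation}\label{eq:mild}
 \nu(A\triangle S^{-c}A)\le
 2(n+1)\,C\,\liminf_{q\to\infty}\nu(A\triangle S^{-q}A).
\end{equation}
Hence $S$ is mildly mixing if $S^c$ is ergodic, and in particular if
$c=1$.
\end{proposition}

\begin{proof}
Suppose first that $A$ depends only on $x_0,\dots,x_w$, and let
$q\ge\max(w,c)$. Put $y_i=\mathbf 1_A(S^ix)$. Every $2q$-repeat of
$x_0\cdots x_{2Cq-1}$ is a $q$-repeat of $y=y_0\cdots y_{2Cq-1}$. By
\eqref{eq:claim} for $2q$ and Lemma~\ref{lem:columns}, we get
$H_c(y)\le2(n+1)CH_q(y)$. Integrating as above proves \eqref{eq:mild} for
$A$, and hence for its shifts. Such sets approximate every measurable
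set. Replacing $A$ by $A'$ changes $\nu(A\triangle S^{-q}A)$ by at most
$2\nu(A\triangle A')$, uniformly in $q$, so \eqref{eq:mild} holds in
general. For the case $c=1$, recall that $\nu$ is the only invariant
probability and is therefore ergodic.
\end{proof}

\section{The eight-interval example}\label{sec:eight}

The parameters, the vector $u$ and the eight return words below are those
of \cite[Section~4]{HS}. All verifications can be made by hand.

\subsection{The parameters and their digits}

The polynomial $Q$ decreases on $(0,1/3)$, and $Q(1/4)>0>Q(3/10)$. So
$1/4<\varrho<3/10$ and $2/3<b<6/7$. Put $a_0=1$ and $F(x)=b+\varrho^2x$.
Then $a_{n+1}=F(a_n)$ for $n=0,1,2$. The first two cases are definitions,
and the third follows from
\[
 \varrho(1-\varrho)\bigl(a_3-F(a_2)\bigr)
 =1-3\varrho-2\varrho^2-2\varrho^4-2\varrho^6-\varrho^7+\varrho^8
 =(1+\varrho)Q(\varrho)=0.
\]
Since $F$ is increasing and $F(1)<1$, we get $1>a_1>a_2>a_3>b>\varrho$.
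The rule $a_{n+4}=\varrho a_n$ thus extends $a_0,\dots,a_7$ to a strictly
decreasing positive sequence. With $(k_n)_{n\ge1}=(1,1,1,3)^\infty$, it
satisfies
\begin{equation}\label{eq:recursion}
 a_{n+8}=k_{n+1}a_{n+1}-(a_n-a_{n+7})\qquad(n\ge0).
\end{equation}
Indeed, $a_7=a_0-b$, and $a_{n+8}=\varrho^2a_n=a_{n+1}-b$ for $n\le2$.
So $a_n-a_{n+7}=b$ for $n\le3$, and \eqref{eq:recursion} holds for
$n\le2$. For $n=3$ it reads $\varrho(1-b)=3\varrho-b$, which is the
definition of $b$. Multiplication by powers of $\varrho$ gives the other
cases.

By \eqref{eq:recursion},
$a_n/a_{n+1}-k_{n+1}=(a_{n+7}-a_{n+8})/a_{n+1}\in(0,1)$. Induction now
gives $G^na=(a_{n+1},\dots,a_{n+7})/a_n\in U_7$, with digit $k_{n+1}$.
Thus $a\in\calE_7$, $\lambda_{4m}=\varrho^m$ and
$\theta_{4m}=(\chi_1^3\chi_3)^m=\zeta^m$. The substitution $\zeta$ is
primitive, because in the list $8,8,4,1,5,2,6,3,7,8$ each letter occurs
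in the image of its predecessor.

\subsection{The attractor and its invariant probability}

Write $T=T_a$, and let $Y_m$ be the union of all $4m$-excursions. By
Lemma~\ref{lem:induction}, $T^n[0,1)\subset Y_m$ for large $n$. Since
$|\zeta^2(i)|\le9$ for all $i$, the Lebesgue measure of $Y_m$ is at most
$(3\varrho)^m$ for even $m$. So the measure of $T^n[0,1)$ tends to zero.
It is positive for each $n$, and hence $T$ has infinite type.

By primitivity, every orbit contains $4m$-excursions of all types. By
\eqref{eq:translate}, it passes within $\varrho^m$ of each point of
$Y_m$. Its closure therefore contains the attractor, which proves
minimality.

Let $\mu$ be any invariant probability. For each $m$, every itinerary is
eventually a concatenation of words $\zeta^m(i)$, and the lengths of
these words tend to infinity with $m$. An inadmissible word thus has
density zero in every itinerary, and probability zero by
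\eqref{eq:fatou}. So the law of the itinerary is that of $(x_t)_{t\ge0}$
under the unique invariant probability $\nu$ of $X_\zeta$.

The points with a given itinerary of length $n$ form an interval, which
$T^n$ translates into $T^n[0,1)$. The lengths of these intervals tend to
zero, so they separate points and generate the Borel sets. Hence $\mu$ is
determined by $\nu$, and the itinerary map identifies $(T,\mu)$ with the
one-sided version of $(S,\nu)$. By Lemma~\ref{lem:existence}, $\mu$
exists and has no atoms. Then $\nu$ has none, and since it is the only
invariant probability, $\zeta$ is aperiodic.

\subsection{Return words and the uniform gap}

Consider the words
\[
 844,\quad81,\quad8445,\quad82,\quad8446,\quad83,\quad8447,\quad8444.
\]
The word $8448$ is a prefix of $\zeta^2(8)$. Each later word in the list
is a suffix of the image of its predecessor. Since $\zeta(8)$ starts with
$8$, each of them followed by $8$ is admissible, so all are return words.
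The vector
\begin{align*}
 u&=\ab(81)+\ab(82)+\ab(83)+\ab(844)+\ab(8444)\\
  &\qquad-\ab(8445)-\ab(8446)-\ab(8447)
   =(1,1,1,-1,-1,-1,-1,2)^{\mathsf T}
\end{align*}
satisfies $Mu=-u$ and $\one u=1$. Theorem~\ref{thm:criterion} with $p=2$
gives \eqref{eq:gap8} and nonrigidity. The display is of the form
\eqref{eq:signed} with $c=1$, so Proposition~\ref{prop:mild} gives mild
mixing. Theorem~\ref{thm:eight} is proved.\qed

\begin{thebibliography}{99}
\small
\bibitem{AAFHS} M.~Artigiani, A.~Avila, S.~Ferenczi, P.~Hubert and
A.~Skripchenko, \emph{Typical weak mixing and exceptional spectral
properties for interval translation mappings}, arXiv:2603.19401.

\bibitem{AHS} M.~Artigiani, P.~Hubert and A.~Skripchenko,
\emph{Renormalization for Bruin--Troubetzkoy ITMs}, arXiv:2412.07928.

\bibitem{BK} M.~Boshernitzan and I.~Kornfeld, \emph{Interval translation
mappings}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 821--832.

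\bibitem{Bruin} H.~Bruin, \emph{Renormalization in a class of interval
translation maps of $d$ branches}, Dyn. Syst. \textbf{22} (2007), 11--24.

\bibitem{BR} H.~Bruin and S.~Radinger, \emph{Interval translation maps
with weakly mixing attractors}, arXiv:2312.10533.

\bibitem{BT} H.~Bruin and S.~Troubetzkoy, \emph{The Gauss map on a class
of interval translation mappings}, Israel J. Math. \textbf{137} (2003),
125--148.

\bibitem{Chacon} R.~V.~Chacon, \emph{Weakly mixing transformations which
are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969),
559--562.

\bibitem{EGSZ} F.~Erg\"un, E.~Grigorescu, E.~Sadeqi Azer and S.~Zhou,
\emph{Streaming periodicity with mismatches}, arXiv:1708.04381.

\bibitem{FH} S.~Ferenczi and P.~Hubert, \emph{Rigidity of square-tiled
interval exchange transformations}, arXiv:1702.05989.

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for
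periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{HS} P.~Hubert and A.~Skripchenko, \emph{Rigidity and nonrigidity
for interval translation maps}, arXiv:2611.27528.

\bibitem{Kryzhevich} S.~Kryzhevich, \emph{Invariant measures for interval
translations and some other piecewise continuous maps}, Math. Model. Nat.
Phenom. \textbf{15} (2020).

\bibitem{Queffelec} M.~Queff\'elec, \emph{Substitution Dynamical Systems:
Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\bibitem{Robertson} D.~Robertson, \emph{Mild mixing of certain interval
exchange transformations}, arXiv:1609.06003.

\bibitem{Veech} W.~A.~Veech, \emph{The metric theory of interval exchange
transformations I. Generic spectral properties}, Amer. J. Math.
\textbf{106} (1984), 1331--1359.
\end{thebibliography}

\end{document}
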